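\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\NN{\mathbb{N}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\DD{\mathbb{D}}
\newcommand\dd{\mathrm{d}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cB{\mathcal{B}}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Outliers of the planar jellium and the Bergman point process: a proof by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Butez and Garc\'ia-Zelada proved that the particles of a determinantal radial jellium lying in an uncharged disk, or in the uncharged exterior of a disk, converge to the Bergman point process. We give a short, self-contained proof by coupling. Away from the boundary, both processes are obtained by applying one and the same sampling rule to a random finite set of integers. The sets for the jellium increase to the set for the Bergman process, so the two configurations are eventually equal. No limit of kernels is taken, and the disk and its exterior are treated together. The argument also gives convergence in total variation, with a sharp error bound, and the law of the farthest particle. We then shorten the proofs of the companion theorems on rescaled extremal particles and on zeros of random polynomials.

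\vspace{2.5mm}
\noindent\textit{2020 MSC:} 60G55; 82B21; 60F05; 30C15.
\end{abstract}

\section{Introduction}

\subsection{Coulomb gases and random polynomials}

Let $\nu$ be a probability measure on $\CC$ and let $V(z)=\int\log|z-w|\,\dd\nu(w)$. The \emph{jellium} with background $\nu$ is the random vector $(x_1,\dots,x_n)\in\CC^n$ whose density with respect to the Lebesgue measure $\ell$ is proportional to
\begin{equation}\label{eq:gas}
\prod_{i<j}|x_i-x_j|^2\prod_{i=1}^n e^{-2(n+1)V(x_i)}.
\end{equation}
We write $\cX_n=\{x_1,\dots,x_n\}$. The same background defines the random polynomial
\begin{equation}\label{eq:poly}
P_n(z)=\sum_{k=0}^n \frac{a_k z^k}{\sqrt{h_{k,n}}},\qquad h_{k,n}=\int|z|^{2k}e^{-2nV(z)}\,\dd\nu(z),
\end{equation}
whose zeros, with multiplicity, are denoted by $z_1,\dots,z_n$. The following hypotheses, taken from \cite{BGZ}, are in force throughout.

\begin{assumption}\label{ass:nu}
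$\nu$ is invariant under rotations and $\log|z|$ is $\nu$-integrable.
\end{assumption}

\begin{assumption}\label{ass:a}
The $a_k$ are i.i.d., non-deterministic and almost surely nonzero, and $\EE\log(1+|a_0|)<\infty$.
\end{assumption}

Our main purpose is to give a simpler proof of the outlier theorem for the jellium \cite[Theorem 1.3]{BGZ}. Results of \cite{BGZ} are numbered as in the arXiv version, and none of them is used in our proofs.

\subsection{Results on the jellium}

Let $U$ be a connected component of $\CC\setminus\operatorname{supp}\nu$ which is an open disk or the complement of a closed disk. By Assumption \ref{ass:nu}, its boundary is a circle $\{|z|=R\}$ with $R>0$. Set
\begin{equation}\label{eq:zeta}
\zeta(z)=z/R\quad\text{(inner case)},\qquad \zeta(z)=R/z\quad\text{(outer case)},
\end{equation}
so that $U=\{|\zeta|<1\}$. For $0<r<1$ let $A_r=\{|\zeta|\le r\}$. In the outer case this set is unbounded.

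\begin{definition}[Bergman point process]\label{def:Bergman}
$\cB_U$ is the determinantal point process on $U$ whose kernel is the Bergman kernel\footnote{The expression printed in \cite{BGZ} for the outer case agrees with this one when $R=1$.}
\[
\frac{R^2}{\pi(R^2-z\bar w)^2}=\sum_{k\ge0}e_k(z)\overline{e_k(w)},\qquad e_k=\sqrt{\frac{k+1}{\pi}}\;\zeta^k\zeta'.
\]
\end{definition}

Our conventions on point processes are collected in Section \ref{sec:appendix}.

\begin{theorem}[Outliers for the jellium]\label{th:main}
The point process $\cX_n\cap U$ converges in law to $\cB_U$. More precisely, for each $r\in(0,1)$, the processes $\cX_n\cap A_r$, $n\ge1$, and $\cB_U\cap A_r$ can be realized on one probability space so that, almost surely,
\[
\cX_n\cap A_r=\cB_U\cap A_r\quad\text{for all large }n.
\]
For a given $n$, the probability that they differ is at most
\[
\delta_n(r)=\EE\,\#(\cB_U\cap A_r)-\EE\,\#(\cX_n\cap A_r),
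\]
and $\delta_n(r)$ decreases to $0$.
\end{theorem}

The first sentence is the theorem of Butez and Garc\'ia-Zelada. The stronger statement is the one that the proof produces. It contains the following result \cite[Corollary 1.4]{BGZ}.

\begin{corollary}[Farthest particle]\label{cor:max}
If $\operatorname{supp}\nu$ is compact with outer radius $R$, then $\PP(\max_i|x_i|<Rt)$ converges to $\prod_{k\ge1}(1-t^{-2k})$ for $t>1$, and to $0$ for $t\le1$.
\end{corollary}

\begin{remark}[Speed of convergence]\label{rem:speed}
The total variation distance between $\cX_n\cap A_r$ and $\cB_U\cap A_r$ lies between $\delta_n(r)\prod_{k\ge1}(1-r^{2k})$ and $\delta_n(r)$. If $\nu$ is uniform on $\partial U$, then $\delta_n(r)\le r^2(1-r^2)^{-2}/(n+1)$.
\end{remark}

When the background reaches the origin or infinity, a rescaling is needed. We then take $\zeta(z)=z$ or $\zeta(z)=1/z$ respectively, and assume that, for some $\alpha,\lambda>0$,
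\begin{equation}\label{eq:hyp}
\nu(|\zeta|<s)\sim\lambda s^\alpha\quad\text{as }s\to0.
\end{equation}
We put $\gamma=\lambda/\alpha$. The same coupling gives \cite[Theorem 1.6]{BGZ}, again in a stronger topology.

\begin{theorem}[Extremal particles in the support]\label{th:bulk}
Under \eqref{eq:hyp}, the process $\{n^{1/\alpha}\zeta(x_i)\}_{i\le n}$ converges, in total variation on every disk, to the determinantal point process on $\CC$ with kernel
\[
\sum_{k\ge0}\frac{(u\bar v)^k}{M_k}\,e^{-\gamma|u|^\alpha-\gamma|v|^\alpha},\qquad M_k=\int_\CC|u|^{2k}e^{-2\gamma|u|^\alpha}\dd\ell(u).
\]
For $r>0$, with $\Gamma(\cdot,\cdot)$ the upper incomplete gamma function,
\[
\PP\Big(n^{1/\alpha}\min_i|\zeta(x_i)|>r\Big)\longrightarrow\prod_{k\ge1}\frac{\Gamma(2k/\alpha,\,2\gamma r^\alpha)}{\Gamma(2k/\alpha)}.
\]
\end{theorem}

For $\zeta(z)=1/z$, inverting the points gives the limit of $n^{-1/\alpha}\cX_n$ on $\CC\setminus\{0\}$ and that of $n^{-1/\alpha}\max_i|x_i|$.

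\subsection{Results on random polynomials}

The next two statements are \cite[Theorems 1.7 and 1.10]{BGZ}. In both, the convergence is almost sure in the inner case and in law in the outer case.

\begin{theorem}[Outliers for random polynomials]\label{th:poly}
Let $U$ and $\zeta$ be as in Theorem \ref{th:main}. The zeros of $P_n$ in $U$ converge to the zeros of $\sum_{k\ge0}a_k\zeta(z)^k$ in $U$.
\end{theorem}

For standard complex Gaussian coefficients this limit is again $\cB_U$, by a theorem of Peres and Vir\'ag \cite{PV}.

\begin{theorem}[Rescaled extremal zeros]\label{th:polybulk}
Under \eqref{eq:hyp}, the process $\{n^{1/\alpha}\zeta(z_i)\}_{i\le n}$ converges to the zeros of the entire function\footnote{In \cite{BGZ} the constant $2\gamma$ is printed as $\gamma$. Elliptic polynomials, for which $\alpha=2$, $\lambda=1$ and the limit is $\sum a_ku^k/\sqrt{k!}$, confirm the value given here.}
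\[
f(u)=\sum_{k\ge0}\frac{a_k\,(2\gamma)^{k/\alpha}}{\Gamma(1+2k/\alpha)^{1/2}}\,u^k,
\]
and $n^{1/\alpha}\min_i|\zeta(z_i)|$ converges to $\inf\{|u|:f(u)=0\}$.
\end{theorem}

\section{Comments and perspectives}

\subsection{Related results}

The earlier proofs of Bergman limits for the jellium that we know all go through the asymptotics of the correlation kernel. In \cite{BGZ}, the problem is first moved to the unit disk, using an equivariance theorem for the gas and the conformal invariance of $\cB_U$. The coefficients of the kernel are shown to converge, this is upgraded to locally uniform convergence of the kernel, and a convergence theorem of Shirai and Takahashi \cite[Proposition 3.10]{ST} is applied. The farthest particle requires two more ingredients, the continuity of the minimum and the independence of the moduli. Other radial gases are studied in \cite{GZ,CGZJ}. Sinclair and Yattselev \cite{SY} obtained the kernel asymptotics when $\nu$ is the equilibrium measure of a smooth domain. Butez, Garc\'ia-Zelada, Nishry and Wennman \cite{BGZNW} treated regular non-radial backgrounds, combining a comparison with the Bergman kernel and $\bar\partial$-estimates.

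From the proof in \cite{BGZ} we keep only the limit of one monomial norm, formula \eqref{eq:p} below. The other steps are replaced by the fact that an increasing sequence of subsets of a finite set is eventually constant.

The tools are not new. Lemma \ref{lem:modes} is the mixture representation of Hough, Krishnapur, Peres and Vir\'ag \cite[Theorem 7]{HKPV}, and we include a version of their Cauchy--Binet proof. It also gives the determinantal structure of the gas, which every proof needs. Decreusefond and Moroz \cite{DM} coupled two such mixtures through common uniform variables. Driot and Decreusefond \cite{DD} diagonalized the Bergman kernel on a smaller disk and used this coupling to control its truncations for simulation. Our contribution is to observe that the outlier theorem reduces to such a coupling: on $A_r$, the jellium has \emph{exactly} the eigenfunctions of the Bergman process, for every $n$ and every $\nu$.

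For polynomials we follow the scheme of \cite{BGZ}, namely convergence of coefficients followed by Hurwitz's theorem, and only the estimates are shorter. We do not revisit the results of \cite{BGZ} on Weyl polynomials or on the largest zero for a compactly supported background.

\subsection{Open questions}

Rotation invariance is what makes the eigenfunctions independent of $n$. We do not know whether a comparably explicit coupling exists for non-radial backgrounds. It might help to weaken the regularity assumptions of \cite{BGZNW}.

\section{Proof of the main results}

We begin with the sampling rule. Let $A\subset\CC$ be a Borel set and let $(f_k)$ be a finite or infinite orthonormal sequence in $L^2(A,\ell)$. For a set $I$ of $m$ indices, put
\[
F_I(y_1,\dots,y_m)=\det\big(f_k(y_i)\big)_{i\le m,\;k\in I}.
\]
Expanding the determinants gives $\int_{A^m}F_I\overline{F_J}\,\dd\ell=m!\,1_{I=J}$ when $|I|=|J|=m$. Let $\cY_I$ be a set of $m$ points drawn from the probability density $|F_I|^2/m!$, with $\cY_\emptyset=\emptyset$.

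\begin{lemma}[Random choice of indices]\label{lem:modes}
Let $q_k\in[0,1]$ satisfy $\sum q_k<\infty$. Let $S$ be a random set, independent of the family $(\cY_I)$, which contains each $k$ independently with probability $q_k$. Then $S$ is almost surely finite, and $\cY_S$ is determinantal with kernel $K(z,w)=\sum_kq_kf_k(z)\overline{f_k(w)}$.
\end{lemma}

\begin{proof}
The set $S$ is finite because $\EE|S|=\sum q_k$. For $|I|=m$, $y\in A^l$ and $y'\in A^{m-l}$, Laplace's expansion reads $F_I(y,y')=\sum_{J\subset I,\,|J|=l}\pm F_J(y)F_{I\setminus J}(y')$. By orthogonality, the $l$-point correlation function of $\cY_I$ is
\[
\frac1{(m-l)!}\int_{A^{m-l}}|F_I(y,y')|^2\,\dd\ell(y')=\sum_{J\subset I,\;|J|=l}|F_J(y)|^2.
\]
Both this correlation function and the sum on the right vanish if $l>m$. Since $\PP(J\subset S)=\prod_{k\in J}q_k$, the $l$-point correlation function of $\cY_S$ is
\[
\sum_{|J|=l}\Big(\prod_{k\in J}q_k\Big)|F_J(y)|^2=\det\big(K(y_i,y_j)\big)_{i,j\le l}.
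\]
The equality is the Cauchy--Binet formula. For an infinite sequence, apply it to the indices $k<N$ and let $N\to\infty$; note that $\sum q_k|f_k|^2<\infty$ almost everywhere.
\end{proof}

Next we write the potential in terms of $\zeta$, for either map in \eqref{eq:zeta} and any $R>0$. Define
\begin{equation}\label{eq:W}
W(s)=\int\log^+\frac{s}{|\zeta(w)|}\,\dd\nu(w)\qquad(s\ge0).
\end{equation}
Then $W\ge0$, and $W(s)\ge\log s-C$ by Assumption \ref{ass:nu}. The mean of $\log|z-\cdot|$ on a centered circle of radius $t$ is $\log\max(|z|,t)$. Hence $V(z)=\int\log\max(|z|,|w|)\,\dd\nu(w)$, that is,
\begin{equation}\label{eq:V}
V(z)=W(|\zeta(z)|)+\begin{cases}V(0)&\text{in the inner case},\\ \log|z|&\text{in the outer case}.\end{cases}
\end{equation}
Up to a constant factor, $\zeta^k\zeta'$ is $z^k$ in the inner case and $z^{-(n+1)}z^{n-1-k}$ in the outer case. By Vandermonde's formula, \eqref{eq:gas} is therefore proportional in both cases to
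\begin{equation}\label{eq:gas2}
\Big|\det\big(\zeta(x_i)^k\zeta'(x_i)\big)_{1\le i\le n,\;0\le k<n}\Big|^2\prod_{i=1}^ne^{-2(n+1)W(|\zeta(x_i)|)}.
\end{equation}

\subsection{Results for the jellium}

\subsubsection{Proof of Theorem \ref{th:main}}

\begin{proof}
\textbf{Step 1: The gas in the Bergman basis.}
We have $\nu(U)=0$ and $\partial U\subset\operatorname{supp}\nu$. By \eqref{eq:W}, $W$ vanishes on $[0,1]$ and is strictly increasing on $[1,\infty)$. Set $p_{k,n}=0$ for $k\ge n$, and for $k<n$ define $p_{k,n}$ by
\begin{equation}\label{eq:p}
\frac1{p_{k,n}}=\int_\CC|e_k|^2e^{-2(n+1)W(|\zeta|)}\dd\ell=1+(2k+2)\int_1^\infty s^{2k+1}e^{-2(n+1)W(s)}\dd s.
\end{equation}
The last integrand is $O(s^{-3})$ and decreases to $0$ as $n$ grows. Hence
\[
p_{k,n}\uparrow1\quad\text{as }n\to\infty.
\]
The functions $\sqrt{p_{k,n}}\,e_k\,e^{-(n+1)W(|\zeta|)}$, $k<n$, are orthonormal on $\CC$ because the weight is radial. By \eqref{eq:gas2} and Lemma \ref{lem:modes} with all $q_k=1$, they give the kernel of $\cX_n$. On $U$, where $W(|\zeta|)=0$, this kernel is $\sum_kp_{k,n}e_k(z)\overline{e_k(w)}$.

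\medskip\noindent
\textbf{Step 2: The coupling.}
The functions $f_k=r^{-k-1}e_k$ are orthonormal on $A_r$. The kernels of $\cX_n\cap A_r$ and $\cB_U\cap A_r$ are, respectively,
\[
\sum_kp_{k,n}\,r^{2k+2}f_k(z)\overline{f_k(w)}\qquad\text{and}\qquad\sum_kr^{2k+2}f_k(z)\overline{f_k(w)}.
\]
Take the family $(\cY_I)$ built from these $f_k$, which does not depend on $n$. Independently of it, take i.i.d.\ variables $\xi_k$, uniform on $[0,1]$, and set
\[
S_n=\{k:\xi_k<p_{k,n}\,r^{2k+2}\},\qquad S=\{k:\xi_k<r^{2k+2}\}.
\]
By Lemma \ref{lem:modes}, $\cY_{S_n}$ has the law of $\cX_n\cap A_r$ and $\cY_S$ has the law of $\cB_U\cap A_r$. The sets $S_n$ increase to $S$, and $S$ is almost surely finite. So $S_n=S$, and therefore $\cY_{S_n}=\cY_S$, for all large $n$. Moreover,
\[
\PP(\cY_{S_n}\ne\cY_S)\le\EE|S\setminus S_n|=\sum_k(1-p_{k,n})r^{2k+2}=\delta_n(r)\downarrow0.
\]
Every compact subset of $U$ lies in some $A_r$, so $\cX_n\cap U$ converges in law to $\cB_U$.
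\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
Take $U=\{|z|>R\}$ and $r=1/t$ with $t>1$. Then
\[
\PP\Big(\max_i|x_i|<Rt\Big)=\PP(S_n=\emptyset)\longrightarrow\PP(S=\emptyset)=\prod_{k\ge1}(1-t^{-2k}).
\]
The product tends to $0$ as $t\downarrow1$, which settles the case $t\le1$.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:speed}]
The upper bound is the coupling inequality. The distance is at least $\PP(S_n=\emptyset,\,S\ne\emptyset)$, the difference between the probabilities of the empty configuration. Summing over the disjoint events $\{S_n=\emptyset,\,S=\{k\}\}$ gives the lower bound. If $\nu$ is uniform on $\partial U$, then $W=\log^+$, and \eqref{eq:p} gives $1-p_{k,n}=\min\big(1,\frac{k+1}{n+1}\big)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:bulk}}

One estimate serves for both rescaled models.

\begin{lemma}[The rescaled potential]\label{lem:rescaled}
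Assume \eqref{eq:hyp} and set $W_n(s)=nW(n^{-1/\alpha}s)$. Then $W_n(s)\to\gamma s^\alpha$ locally uniformly on $[0,\infty)$. For every $N$ there is a $C$ such that $e^{-2W_n(s)}\le C(1+s)^{-N}$ for all $s\ge0$ and all large $n$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $W(s)=\int_0^s\nu(|\zeta|<t)\,\dd t/t$. Thus $W$ is continuous and positive on $(0,\infty)$, with $W(s)\sim\gamma s^\alpha$ at $0$ and $W(s)\sim\log s$ at infinity. This gives the first claim, and also $W(s)\ge c\log(1+s^\alpha)$ for some $c>0$. For $n\ge m$ we get $W_n(s)\ge cn\log(1+s^\alpha/n)\ge cm\log(1+s^\alpha/m)$. Choose $m$ with $2cm\alpha\ge N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bulk}]
\textbf{Step 1: The rescaled gas.}
Since $|\zeta'|^2$ is the Jacobian of $\zeta$, formula \eqref{eq:gas2} shows that the points $u_i=n^{1/\alpha}\zeta(x_i)$ have density proportional to $|\det(u_i^k)|^2\prod_i\omega_n(u_i)$, where $\omega_n(u)=e^{-2(1+1/n)W_n(|u|)}\le1$. By Lemma \ref{lem:rescaled}, $\omega_n(u)\to\omega(u)=e^{-2\gamma|u|^\alpha}$, and by dominated convergence $M_{k,n}:=\int_\CC|u|^{2k}\omega_n\,\dd\ell\to M_k$.

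Fix $A=\{|u|\le r\}$. As before, the kernel of the gas on $A$ has the form required by Lemma \ref{lem:modes}. The functions $f_{k,n}$ are the $u^k\sqrt{\omega_n}$ normalized in $L^2(A)$, and the probabilities are
\[
q_{k,n}=\frac1{M_{k,n}}\int_A|u|^{2k}\omega_n\,\dd\ell\quad(k<n),\qquad q_{k,n}=0\quad(k\ge n).
\]
Define $f_k$ and $q_k$ in the same way from $\omega$. They describe the limiting kernel on $A$, and we have $f_{k,n}\to f_k$ pointwise and $q_{k,n}\to q_k$.

\medskip\noindent
\textbf{Step 2: The coupling.}
We have $M_{k,n}\ge(2r)^{2k}\int_{2r<|u|<3r}\omega_n\,\dd\ell$, and this integral is bounded away from $0$. So $q_{k,n}\le C4^{-k}$, uniformly in $k$ and $n$. With common uniform variables, the index sets satisfy $\PP(S_n\ne S)\le\sum_k|q_{k,n}-q_k|\to0$. For each finite $I$, Scheff\'e's lemma shows that the sample $\cY_I$ built from $(f_{k,n})$ converges in total variation to the one built from $(f_k)$. Averaging over $I=S$ proves the first claim. The limiting probability that $A$ is empty is $\prod_{k\ge0}(1-q_k)$, and the substitution $t=2\gamma|u|^\alpha$ gives $1-q_k=\Gamma(\frac{2k+2}\alpha,2\gamma r^\alpha)/\Gamma(\frac{2k+2}\alpha)$.
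\end{proof}

\subsection{Results on random polynomials}

Set
\[
Q_n(u)=\sum_{k=0}^n\frac{a_ku^k}{\sqrt{m_{k,n}}},\qquad m_{k,n}=\int|\zeta|^{2k}e^{-2nW(|\zeta|)}\dd\nu.
\]
By \eqref{eq:V}, $P_n(z)=e^{nV(0)}Q_n(\zeta(z))$ in the inner case. In the outer case $h_{n-k,n}=R^{-2k}m_{k,n}$, so $z^{-n}P_n(z)$ is $Q_n(\zeta(z))$ with $a_0,\dots,a_n$ in reverse order. The points $\zeta(z_i)$ are thus the zeros of $Q_n$, exactly in the inner case and in law in the outer case.

Assumption \ref{ass:a} gives $\sum_k\PP(|a_k|>e^{\varepsilon k})<\infty$ for every $\varepsilon>0$. By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{eq:series}
\sum_k|a_k|r^k<\infty\quad\text{for all }r<1.
\end{equation}

\subsubsection{Proof of Theorem \ref{th:poly}}

\begin{proof}
Fix $s>1$. Recall that $|\zeta|\ge1$ on $\operatorname{supp}\nu$ and that $W$ is strictly increasing on $[1,\infty)$. Since $m_{0,n}\ge e^{-2nW(s)}\nu(|\zeta|\le s)>0$, we have
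\[
1\le\frac{m_{k,n}}{m_{0,n}}\le s^{2k}+\frac1{\nu(|\zeta|\le s)}\int_{|\zeta|>s}|\zeta|^{2k}e^{-2n(W(|\zeta|)-W(s))}\dd\nu.
\]
The integrand is bounded for $n=k$ and decreases to $0$ as $n$ grows. Letting $n\to\infty$ and then $s\downarrow1$ gives $m_{k,n}/m_{0,n}\to1$. By \eqref{eq:series} and dominated convergence, $\sqrt{m_{0,n}}\,Q_n(u)\to\sum a_ku^k$ locally uniformly on the unit disk, almost surely. As $a_0\ne0$, Hurwitz's theorem applies.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:polybulk}}

\begin{proof}
\textbf{Step 1: Convergence of the coefficients.}
Let $\rho$ be the quantile function of $|\zeta|$ under $\nu$. It is positive and nondecreasing on $(0,1)$, and $\rho(t)\sim(t/\lambda)^{1/\alpha}$ at $0$ by \eqref{eq:hyp}. So $\rho_n(t)=n^{1/\alpha}\rho(t/n)$ tends to $(t/\lambda)^{1/\alpha}$ and is at least $ct^{1/\alpha}$ on $(0,n)$, for some $c>0$. Then
\[
\tilde m_{k,n}:=n^{1+2k/\alpha}m_{k,n}=\int_0^n\rho_n(t)^{2k}e^{-2W_n(\rho_n(t))}\dd t\longrightarrow\int_0^\infty\Big(\frac t\lambda\Big)^{2k/\alpha}e^{-2t/\alpha}\dd t.
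\]
Indeed, Lemma \ref{lem:rescaled} with $N=2k+2\alpha$ bounds the integrand by $C(1+ct^{1/\alpha})^{-2\alpha}$. The limit equals $\frac\alpha2(2\gamma)^{-2k/\alpha}\Gamma(1+2k/\alpha)$.

\medskip\noindent
\textbf{Step 2: Convergence of the zeros.}
Fix $L>0$. Restricting the integral to $\{\rho_n>L\}$ and using Fatou's lemma, we find $c_L>0$ such that $\tilde m_{k,n}\ge c_LL^{2k}$ for all large $n$ and all $k\le n$. For $|u|\le L/2$, the terms of
\[
n^{-1/2}Q_n(n^{-1/\alpha}u)=\sum_{k\le n}\frac{a_ku^k}{\sqrt{\tilde m_{k,n}}}
\]
are therefore dominated by $c_L^{-1/2}|a_k|2^{-k}$, which is summable by \eqref{eq:series}. So these polynomials converge almost surely to $\sqrt{2/\alpha}\,f$, locally uniformly on $\CC$. Hurwitz's theorem gives the convergence of the zeros and of their smallest modulus.
\end{proof}

\section{Appendix: Point processes}\label{sec:appendix}

The $l$-point correlation function $\rho^{(l)}$ of a simple point process is the density of the expected number of ordered $l$-tuples of distinct points. The process is \emph{determinantal} with kernel $K$ if $\rho^{(l)}(y)=\det(K(y_i,y_j))_{i,j\le l}$ for every $l$. Its restriction to a subset is then determinantal with the restricted kernel.

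A positive semidefinite kernel with $\int_AK(z,z)\,\dd\ell<\infty$ determines the law of the process on $A$. Indeed, for $\varphi\ge0$ the Laplace functional is
\[
\EE\,e^{-\sum_x\varphi(x)}=\sum_{l\ge0}\frac1{l!}\int_{A^l}\rho^{(l)}(y)\prod_{i=1}^l\big(e^{-\varphi(y_i)}-1\big)\,\dd\ell(y),
\]
where the expansion converges absolutely by Hadamard's inequality $\rho^{(l)}(y)\le\prod_iK(y_i,y_i)$.

Convergence in law of point processes on an open set refers to the vague topology. It is equivalent to convergence in law of $\sum_x\varphi(x)$ for every continuous $\varphi\ge0$ with compact support \cite[Theorem 4.11]{Kal}. In particular, it follows from convergence in total variation on compact sets.

\end{document}
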